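\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\begin{document}

\title[Rectangular summation by dominated convergence]{Quasi-everywhere summation of multiple Fourier series by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perfekt proved that the Fourier series of a function in the Dirichlet space of the polydisc converges in the sense of Pringsheim outside a set of zero multi-parametric logarithmic capacity. We derive this theorem, in all dimensions and for Hilbert space-valued series, from one elementary polynomial inequality and dominated convergence. We also give a short proof of the converse, in a stronger form: on any set of capacity zero, compact or not, the real parts of the rectangular partial sums of some such series tend to infinity. Neither proof uses any potential theory beyond the definition of the capacity.
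\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the pointwise behavior of a multiple Fourier series
$$f(\theta) \sim \sum_{\alpha \in \mathbb{N}^n} a_\alpha e^{i(\alpha,\theta)}, \quad \theta \in \mathbb{T}^n = (\mathbb{R}/2\pi\mathbb{Z})^n,$$
where $\mathbb{N} = \{0,1,2,\ldots\}$, when it is summed through its \textit{rectangular partial sums}
$$S_N f(\theta) = \sum_{\alpha \leq N} a_\alpha e^{i(\alpha,\theta)}, \quad N \in \mathbb{N}^n.$$
The inequality $\alpha \leq N$ is understood coordinatewise. We write $N \to \infty$ when $\min_j N_j \to \infty$, so that the rectangles may be arbitrarily eccentric.

For $n=1$, square-summable coefficients guarantee convergence almost everywhere, by Carleson's theorem \cite{Carleson66}. In two variables, C.~Fefferman \cite{Feff} showed that the rectangular sums of a Fourier series can diverge everywhere, even for a continuous function. Smoothness improves both situations, and the exceptional sets are then measured by capacity. The model result is due to Beurling \cite{Beurling}: if $n=1$ and $\sum m|a_m|^2 < \infty$, the points of divergence form a set of logarithmic capacity zero. Salem and Zygmund \cite{SalemZygmund} found another proof, and Perfekt \cite{Perfekt} extended the theorem to rectangular sums in any number of variables. Capacities of the product type that he used also arise in the study of Carleson measures on the polydisc \cite{AMPS, PP}.

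We adopt the setting of \cite{Perfekt}. The coefficients $a_\alpha$ lie in a Hilbert space $\mathcal{H}$, and the Dirichlet space $\mathcal{D}(\mathbb{D}^n, \mathcal{H})$ consists of the series for which
$$\|f\|_{\mathcal{D}}^2 = \sum_{\alpha \in \mathbb{N}^n} (\alpha_1+1)\cdots(\alpha_n+1) \|a_\alpha\|_{\mathcal{H}}^2 < \infty.$$
The scalar-valued space is denoted by $\mathcal{D}(\mathbb{D}^n)$. Integrals and convolutions on $\mathbb{T}^n$, and the $L^2$-norm $\|\cdot\|_2$, refer to Lebesgue measure of total mass one. For measurable $g \geq 0$, put
$$B(\theta) = \prod_{j=1}^n |1-e^{i\theta_j}|^{-1/2}, \qquad Bg(\theta) = \int_{\mathbb{T}^n} B(\theta-\psi) g(\psi) \, d\psi.$$
The \textit{multi-parametric logarithmic capacity} of an arbitrary set $E \subset \mathbb{T}^n$ is
\begin{equation} \label{eq:cap}
C(E) = \inf \left\{ \|g\|_2^2 \, : \, g \geq 0, \; Bg \geq 1 \textrm{ on } E \right\},
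\end{equation}
and \textit{quasi-everywhere} means outside a set $E$ with $C(E)=0$. The series \textit{converges in the sense of Pringsheim} at $\theta$ if
$$f(\theta) = \lim_{N\to\infty} S_N f(\theta) \textrm{ exists in } \mathcal{H} \quad \textrm{and} \quad \sup_{N \in \mathbb{N}^n} \|S_N f(\theta)\|_{\mathcal{H}} < \infty.$$

Our main purpose is to give a simple proof of \cite[Theorem~1]{Perfekt}.
\begin{theorem}[Perfekt] \label{thm:conv}
Every $f \in \mathcal{D}(\mathbb{D}^n, \mathcal{H})$ converges in the sense of Pringsheim quasi-everywhere on $\mathbb{T}^n$.
\end{theorem}
The original proof is the only earlier one that we know of for $n \geq 2$. It first uses capacitability and the dual description of $C$ to control the radial variation of $f$, and deduces Abel summability. It then passes from Abel means to partial sums by a vector-valued Tauberian theorem and an induction on $n$, discarding further exceptional sets at each stage.

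None of these steps is needed. We write $f$ as the convolution of an $L^2$-function with the kernel $\prod_j (1-e^{i\theta_j})^{-1/2}$, whose modulus is $B$. All rectangular partial sums of this kernel are bounded by $2^{n/2}B$, so the theorem follows by dominated convergence. The complete proof consists of Lemma~\ref{lem:kernel} and the argument which opens Section~\ref{sec:conv}.

\begin{remark}
The ingredients are classical. Representing Dirichlet functions as potentials of $L^2$-functions is a standard device, see for instance \cite{NRS}. Perfekt, in the spirit of \cite{SalemZygmund}, uses essentially our representation to estimate the radial variation. Uniform bounds for the partial sums of one-variable fractional kernels can be found in \cite[Ch.~V.2]{Zygmund}. The observation made here is that these bounds can be multiplied together, so that the representation applies directly to the rectangular sums.
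\end{remark}

Theorem~\ref{thm:conv} has the following converse. In its statement we identify $f$ with the holomorphic function $f(z) = \sum a_\alpha z^\alpha$ on $\mathbb{D}^n$, and write $e^{i\theta} = (e^{i\theta_1}, \ldots, e^{i\theta_n})$.
\begin{theorem} \label{thm:sharp}
Let $E \subset \mathbb{T}^n$ be any set with $C(E) = 0$. Then there is an $f \in \mathcal{D}(\mathbb{D}^n)$ such that
$$\lim_{N\to\infty} \mre S_N f(\theta) = \infty \quad \textrm{and} \quad \lim_{\mathbb{D}^n \ni z \to e^{i\theta}} \mre f(z) = \infty, \qquad \theta \in E.$$
\end{theorem}
Thus a set has capacity zero exactly when some series in $\mathcal{D}(\mathbb{D}^n)$ diverges at all of its points. For compact $E$, the second limit and the failure of Pringsheim convergence are \cite[Theorems~5 and~2]{Perfekt}. They are obtained there from Carleson's one-variable construction \cite{Carleson52}, using equilibrium measures and the boundary theory of $n$-harmonic functions. We instead take the point of least norm in a single convex set.

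The remaining results of \cite{Perfekt} (Theorem~3, Corollary~4, and Theorem~6) follow in the same way as Theorem~\ref{thm:conv}, with the same exceptional set. For $r \in [0,1)^n$, let $f_r(\theta) = f(r_1e^{i\theta_1}, \ldots, r_ne^{i\theta_n})$. For $h \in (0,1)^n$, let $A_hf(\theta)$ be the mean value of $f$ over the rectangle $\prod_j (\theta_j - h_j, \theta_j + h_j)$.
\begin{theorem}[Perfekt] \label{thm:other}
Let $f \in \mathcal{D}(\mathbb{D}^n, \mathcal{H})$. The following hold for quasi-every $\theta$.
\begin{enumerate}
\item[(i)] The Abel means $f_r(\theta)$ are bounded, and tend to $f(\theta)$ as $r \to (1,\ldots,1)$.
\item[(ii)] The radial variation $\int_{[0,1)^n} \|\partial_{r_1}\cdots\partial_{r_n} f_r(\theta)\|_{\mathcal{H}} \, dr$ is finite.
\item[(iii)] The averages $A_hf(\theta)$ tend to $f(\theta)$ as $h \to (0,\ldots,0)$.
\end{enumerate}
\end{theorem}
Throughout, the constants implicit in $\lesssim$ and $\approx$ depend at most on $n$.

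\section{Preliminaries}
\subsection{The binomial kernel}
With the principal branch of the square root, let
$$k(z) = (1-z)^{-1/2} = \sum_{m=0}^\infty c_m z^m, \qquad k_M(z) = \sum_{m=0}^M c_m z^m, \quad M \in \mathbb{N}.$$
Here $c_0 = 1$ and $c_m = (1-\frac{1}{2m})c_{m-1}$, so the coefficients are positive and decreasing. Multiplying the inequalities $\frac{m-1}{m} \leq (1-\frac{1}{2m})^2 \leq \frac{m}{m+1}$ for $m \geq 2$, and using $c_1 = 1/2$, we obtain the familiar estimate
\begin{equation} \label{eq:coeff}
\frac{1}{4(m+1)} \leq c_m^2 \leq \frac{1}{m+1}, \quad m \in \mathbb{N}.
\end{equation}

\subsection{Partial sums of the kernel}
The inequality in the next lemma, like the positivity of $\mre k_M$ used in Section~\ref{sec:sharp}, is contained in work of Ruscheweyh and Salinas \cite{RS00, RS04}. We prove it by squaring $k_M$, a device that goes back to Landau \cite{Landau}.
\begin{lemma} \label{lem:kernel}
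Let $|z| \leq 1$, $z \neq 1$. Then $k_M(z) \to k(z)$ as $M \to \infty$, and
$$|k_M(z)| \leq \sqrt{2} \, |1-z|^{-1/2}, \quad M \in \mathbb{N}.$$
\end{lemma}
\begin{proof}
Since $c_m$ decreases to $0$, the convergence follows from Dirichlet's test and Abel's theorem. Write $k_M(z)^2 = \sum_{m \geq 0} d_m z^m$. For $m \leq M$ we have $d_m = 1$, because $k(z)^2 = 1/(1-z)$. For $m \geq M$ we have
$$d_m = \sum_{l = m-M}^M c_l c_{m-l}.$$
As $m$ increases, this sum loses terms and the remaining terms decrease. Hence $(d_m)$ decreases from $1$ to $0$, and
\begin{equation} \label{eq:disc}
\left| 1 - (1-z)k_M(z)^2 \right| = \Big| \sum_{m \geq 1} (d_{m-1} - d_m) z^m \Big| \leq |z|.
\end{equation}
In particular, $|1-z| |k_M(z)|^2 \leq 2$.
\end{proof}

\section{Convergence theorems} \label{sec:conv}
Let $c_\alpha = c_{\alpha_1} \cdots c_{\alpha_n}$, and form the product kernels
$$K(\theta) = \prod_{j=1}^n k(e^{i\theta_j}), \qquad K_N(\theta) = \prod_{j=1}^n k_{N_j}(e^{i\theta_j}) = \sum_{\alpha \leq N} c_\alpha e^{i(\alpha,\theta)}.$$
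\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By \eqref{eq:coeff}, there is a function $F \in L^2(\mathbb{T}^n, \mathcal{H})$ with Fourier series $\sum c_\alpha^{-1} a_\alpha e^{i(\alpha,\psi)}$, and $g(\psi) = \|F(\psi)\|_{\mathcal{H}}$ satisfies $\|g\|_2 \leq 2^n \|f\|_{\mathcal{D}}$. The set
$$E_f = \{\theta \, : \, Bg(\theta) = \infty\}$$
has capacity zero, since $\varepsilon g$ is admissible in \eqref{eq:cap} for every $\varepsilon > 0$.

Fix $\theta \notin E_f$. Integrating term by term, we have
$$S_N f(\theta) = \int_{\mathbb{T}^n} K_N(\theta-\psi) F(\psi) \, d\psi.$$
By Lemma~\ref{lem:kernel}, the norm of the integrand is at most $2^{n/2} B(\theta-\psi) g(\psi)$, which is integrable and independent of $N$. Therefore
\begin{equation} \label{eq:max}
\sup_{N \in \mathbb{N}^n} \|S_N f(\theta)\|_{\mathcal{H}} \leq 2^{n/2} Bg(\theta) < \infty.
\end{equation}
The lemma also shows that $K_N(\theta - \psi) \to K(\theta-\psi)$ for almost every $\psi$. Dominated convergence, applied along an arbitrary sequence $N \to \infty$, now gives
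\begin{equation} \label{eq:sum}
\lim_{N\to\infty} S_N f(\theta) = \int_{\mathbb{T}^n} K(\theta-\psi) F(\psi) \, d\psi.
\end{equation}
This is Pringsheim convergence at $\theta$.
\end{proof}

\begin{remark}
From \eqref{eq:cap} and \eqref{eq:max} one reads off the capacitary weak type inequality
$$C\Big( \Big\{ \theta \, : \, \sup_N \|S_N f(\theta)\|_{\mathcal{H}} \geq \lambda \Big\} \Big) \leq \frac{8^n}{\lambda^2} \|f\|_{\mathcal{D}}^2, \quad \lambda > 0.$$
The proof also applies to series indexed by $\mathbb{Z}^n$, with the weights $\prod_j (|\alpha_j|+1)$ and sums over $|\alpha_j| \leq N_j$. One replaces $c_m$ by $c_{|m|}$ and $k_M$ by $2\mre k_M - 1$.
\end{remark}

For the other summation methods, only the one-variable kernel changes.
\begin{proof}[Proof of Theorem~\ref{thm:other}]
We keep the notation of the previous proof and fix $\theta \notin E_f$, so that $f(\theta)$ is the integral in \eqref{eq:sum}. Termwise integration gives
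\begin{equation} \label{eq:abel}
f_r(\theta) = \int_{\mathbb{T}^n} \prod_{j=1}^n k(r_je^{i(\theta_j-\psi_j)}) F(\psi) \, d\psi.
\end{equation}
For $0 \leq \rho < 1$ and $|\zeta| = 1$, $\zeta \neq 1$, the triangle inequality yields
$$|1-\rho\zeta| \geq \max(1-\rho, \delta), \quad \textrm{where } \delta = |1-\zeta|/2.$$
Hence the product in \eqref{eq:abel} has modulus at most $2^{n/2}B(\theta-\psi)$, and (i) follows by dominated convergence. Moreover,
$$\int_0^1 |\partial_\rho k(\rho\zeta)| \, d\rho \leq \frac12 \int_0^\infty \max(s,\delta)^{-3/2} \, ds = \frac32 \delta^{-1/2} \leq 3|1-\zeta|^{-1/2}.$$
Differentiating \eqref{eq:abel} under the integral sign and using Tonelli's theorem, we find that the radial variation is at most $3^n Bg(\theta)$. This proves (ii).

By \eqref{eq:sum}, which holds almost everywhere since $Bg \in L^2(\mathbb{T}^n)$, we have $f = K * F$ in $L^2(\mathbb{T}^n, \mathcal{H})$. Fubini's theorem thus gives
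$$A_hf(\theta) = \int_{\mathbb{T}^n} \prod_{j=1}^n \kappa_{h_j}(\theta_j - \psi_j) F(\psi) \, d\psi, \qquad \kappa_\eta(t) = \frac{1}{2\eta} \int_{t-\eta}^{t+\eta} k(e^{is}) \, ds.$$
Let $0 < |t| \leq \pi$ and $0 < \eta < 1$, so that $|k(e^{is})| \approx |s|^{-1/2}$ on the interval of integration. If $\eta \leq |t|/2$, then $|s| \geq |t|/2$ there. If $\eta > |t|/2$, the interval is contained in $(-3\eta, 3\eta)$, and so $|\kappa_\eta(t)| \lesssim \eta^{-1/2}$. In both cases $|\kappa_\eta(t)| \lesssim |t|^{-1/2} \leq |1-e^{it}|^{-1/2}$. Since $\kappa_\eta(t) \to k(e^{it})$ as $\eta \to 0$, dominated convergence proves (iii).
\end{proof}

\section{Sharpness of results} \label{sec:sharp}
We now reverse \eqref{eq:max}: given $g \geq 0$, we look for a series whose partial sums are large wherever $Bg$ is large. The comparison will be made through the cosine polynomials
$$b_M(t) = \mre k_M(e^{it}) = \sum_{m=0}^M c_m \cos mt.$$
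These are non-negative. Indeed, for $|z| < 1$, both $1-z$ and $(1-z)k_M(z)^2$ lie in the open right half-plane, by \eqref{eq:disc}. Their quotient $k_M(z)^2$ therefore avoids $(-\infty, 0]$. Thus $\mre k_M$ has no zeros in $\mathbb{D}$, and it is positive there because $k_M(0) = 1$.

\begin{lemma} \label{lem:major}
For every $0 \leq g \in L^2(\mathbb{T}^n)$ there is an $f \in \mathcal{D}(\mathbb{D}^n)$ such that $\|f\|_{\mathcal{D}} \lesssim \|g\|_2$ and
\begin{equation} \label{eq:major}
\mre S_N f(\theta) \geq \int_{\mathbb{T}^n} \prod_{j=1}^n b_{N_j}(\theta_j - \psi_j) \, g(\psi) \, d\psi, \quad N \in \mathbb{N}^n, \; \theta \in \mathbb{T}^n.
\end{equation}
\end{lemma}
For $n=1$ one can take $f = K * g$. In several variables this fails, because the arguments of the factors of $K$ add up. From \cite[Section~4]{Perfekt} we borrow the idea of adding a large constant to a logarithmic kernel, which makes its argument small. The least-norm step at the end of the proof is the usual Hilbert space construction of an equilibrium potential, applied here to partial sums. See \cite{CH} for a related treatment of capacity through reproducing kernels on the ball.

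\begin{proof}
Let $w_0 = 3n+1$ and $w_m = c_m^2/2$ for $m \geq 1$, and put $\ell_M(t) = \sum_{m=0}^M w_m e^{imt}$. Comparing coefficients, we see that
\begin{equation} \label{eq:real}
\mre \ell_{\min(M,M')} = 3n + b_M * b_{M'} \geq 3n, \quad M, M' \in \mathbb{N}.
\end{equation}
On the other hand, $|\mim \ell_M| \leq 3$. To check this, let $0 < t \leq \pi$ and split the sum $\sum_{m=1}^M c_m^2 \sin mt$ at $m = 1/t$. By \eqref{eq:coeff}, the terms with $m \leq 1/t$ contribute at most $1$ in modulus. Summation by parts bounds the rest by $t/\sin(t/2) \leq \pi$. It follows that
\begin{equation} \label{eq:arg}
|\arg \ell_M(t)| \leq 1/n, \quad M \in \mathbb{N}, \; t \in \mathbb{T}.
\end{equation}

Give $\mathcal{D}(\mathbb{D}^n)$ the Hilbert norm $\|f\|_w^2 = \sum |a_\alpha|^2/w_\alpha$, where $w_\alpha = w_{\alpha_1}\cdots w_{\alpha_n}$. It is equivalent to the original norm by \eqref{eq:coeff}. To each pair $x = (N,\theta)$ we associate the polynomials
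$$L_x(\psi) = \sum_{\alpha \leq N} w_\alpha e^{i(\alpha, \psi-\theta)}, \qquad p_x(\psi) = \prod_{j=1}^n b_{N_j}(\theta_j - \psi_j),$$
so that $\langle f, L_x \rangle_w = S_N f(\theta)$. If $x' = (N', \theta')$ is another pair, then \eqref{eq:real}, \eqref{eq:arg}, and the fact that $\cos 1 > 1/2$ give
\begin{align*}
\mre \langle L_{x'}, L_x \rangle_w &= \mre \prod_{j=1}^n \ell_{\min(N_j, N_j')}(\theta_j - \theta_j') \\
&\geq \frac12 \prod_{j=1}^n (b_{N_j} * b_{N_j'})(\theta_j - \theta_j') = \frac12 \int_{\mathbb{T}^n} p_x p_{x'} \, d\psi.
\end{align*}
Expanding the squared norms, we conclude that for finite sums with coefficients $t_x \geq 0$,
\begin{equation} \label{eq:gram}
\Big\| \sum t_x p_x \Big\|_2 \leq \sqrt{2} \, \Big\| \sum t_x L_x \Big\|_w.
\end{equation}

We may assume that $\|g\|_2 > 0$. The right-hand side of \eqref{eq:major} is $u(x) = \int p_x g \, d\psi$, which is positive since $p_x > 0$ almost everywhere. Let $v$ be the element of least norm in the closed convex hull of all the vectors $L_x/u(x)$. A convex combination of these vectors has the form $\sum t_x L_x$, with $t_x \geq 0$ and $\sum t_x u(x) = 1$. By the Cauchy--Schwarz inequality and \eqref{eq:gram},
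$$1 = \int_{\mathbb{T}^n} g \sum t_x p_x \, d\psi \leq \sqrt{2} \, \|g\|_2 \Big\| \sum t_x L_x \Big\|_w.$$
Hence $v \neq 0$, and $f = v/\|v\|_w^2$ satisfies $\|f\|_w \leq \sqrt{2} \, \|g\|_2$. The minimality of $v$ implies that $\mre \langle v, L_x/u(x) \rangle_w \geq \|v\|_w^2$ for every $x$. In other words, $\mre \langle f, L_x \rangle_w \geq u(x)$, which is \eqref{eq:major}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:cap}, there are functions $g_l \geq 0$ with $\|g_l\|_2 \leq 2^{-l}$ and $Bg_l \geq 1$ on $E$, $l \geq 1$. Their sum $g$ belongs to $L^2(\mathbb{T}^n)$, and $Bg = \infty$ on $E$. Let $f$ be the function that Lemma~\ref{lem:major} provides for $g$.

For $|z| \leq 1$, $z \neq 1$, we have $|\arg k(z)| \leq \pi/4$, and hence $\mre k(z) \geq |k(z)|/\sqrt{2}$. Since $0 \leq b_M(t) \to \mre k(e^{it})$ for $e^{it} \neq 1$, Fatou's lemma applied to \eqref{eq:major} gives
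$$\varliminf_{N\to\infty} \mre S_N f(\theta) \geq 2^{-n/2} Bg(\theta) = \infty, \quad \theta \in E.$$

Next, let $z = (r_1e^{i\theta_1}, \ldots, r_ne^{i\theta_n})$ be an arbitrary point of $\mathbb{D}^n$. Multiply \eqref{eq:major} by $\prod_j (1-r_j) r_j^{N_j}$ and sum over $N \in \mathbb{N}^n$. The series converge absolutely, as the partial sums grow at most polynomially in $N$, and on both sides the partial sums turn into Abel means. Thus
$$\mre f(z) \geq \int_{\mathbb{T}^n} \prod_{j=1}^n \mre k(z_j e^{-i\psi_j}) \, g(\psi) \, d\psi, \quad z \in \mathbb{D}^n.$$
The integrand is non-negative, and a second application of Fatou's lemma yields
\begin{equation*}
\varliminf_{z \to e^{i\theta}} \mre f(z) \geq 2^{-n/2} Bg(\theta) = \infty, \quad \theta \in E. \qedhere
\end{equation*}
\end{proof}

\end{document}
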